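\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Ham}{\mathbf{H}}
\newcommand{\Hord}{\mathbf{H}_{\textup{ord}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hL}{\hat{\mathcal{L}}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\Fext}{\mathcal{F}_{\textup{ext}}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{A short proof of the convergence of the KPZ line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

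\begin{abstract}
We give a short proof of Wu's theorems on the scaled KPZ line ensemble: a uniform local fluctuation estimate, tightness, and the non-intersecting Brownian Gibbs property of every limit point. Convergence to the Airy line ensemble follows as in Wu's work. The main observation is that the sum of the top $k$ curves is a Brownian bridge plus a concave function. The proof needs no monotone coupling, stopping domains, log-concavity or estimates on normalizing constants.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The KPZ equation and its line ensemble}
The Kardar--Parisi--Zhang equation \cite{KPZ},
\[
\partial_t\mathcal{H}=\tfrac12\partial_x^2\mathcal{H}+\tfrac12(\partial_x\mathcal{H})^2+\xi,
\]
models an interface driven by a space-time white noise $\xi$. Its narrow wedge solution is $\log\mathcal{Z}_1(t,x)$, where $\mathcal{Z}_1$ is the fundamental solution of $\partial_t\mathcal{Z}=\frac12\partial_x^2\mathcal{Z}+\xi\mathcal{Z}$. O'Connell and Warren \cite{OW} extended $\mathcal{Z}_1$ to partition functions $\mathcal{Z}_n$ of $n$ non-intersecting continuum polymers. With $\mathcal{Z}_0=1$, the KPZ line ensemble of Corwin and Hammond \cite{CH16} is given by (see \cite{Nic,DS})
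\begin{equation}\label{eq:KPZLE}
\mathcal{H}^t_n(x)=\log\frac{\mathcal{Z}_n(t,x)}{\mathcal{Z}_{n-1}(t,x)}+\log\big(t^{1-n}(n-1)!\big),\qquad n\in\N,\ x\in\R .
\end{equation}

\begin{definition}
The scaled KPZ line ensemble $\fH^t=\{\fH^t_n\}_{n\in\N}$ is
\[
\fH^t_n(x):=t^{-1/3}\Big(\mathcal{H}^t_n(t^{2/3}x)+\frac{t}{24}+(n-1)\log t^{2/3}\Big).
\]
\end{definition}

\begin{remark}
The last term of \eqref{eq:KPZLE} is absent from the definition in \cite{Wu23}. It changes $\fH^t_n$ by a constant which is bounded for $t\geq1$ and vanishes as $t\to\infty$, so it does not affect Theorems~\ref{thm:fluc}--\ref{thm:conv}.
\end{remark}

\subsection{Brownian Gibbs properties}
On a bounded interval, the curves of $\fH^t$ are conditionally independent Brownian bridges reweighted by a penalty for being out of order \cite{CH16}. The penalty is governed by the Hamiltonian $\Ham_t(x)=e^{t^{1/3}x}$. As $t\to\infty$ it turns into the hard constraint $\Hord$, which is $0$ for $x\leq0$ and $+\infty$ for $x>0$.

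The Airy line ensemble $\mathcal{A}=\{\mathcal{A}_1>\mathcal{A}_2>\cdots\}$ is the determinantal ensemble with the extended Airy kernel \cite{PS,CH14}. Corwin and Hammond \cite{CH14} showed that its parabolic version
\[
\tilde{\mathcal{A}}_n(x):=2^{-1/3}\mathcal{A}_n(2^{-1/3}x)-x^2/2
\]
has the $\Hord$-Brownian Gibbs property. They conjectured in \cite{CH16} that it is the large time limit of the scaled KPZ line ensemble, and Wu \cite{Wu23} proved this.

\subsection{Main results}
We reprove the three theorems of \cite{Wu23}.

\begin{theorem}[Local fluctuations]\label{thm:fluc}
For each $k\in\N$ there is $D=D(k)$ such that, for all $t\geq1$, $d\in(0,1]$ and $K\geq0$,
\[
\bP\Big(\sup_{u,v\in[0,d]}|\fH^t_k(u)-\fH^t_k(v)|\geq Kd^{1/2}\Big)\leq De^{-K^2/D}.
\]
\end{theorem}

The estimate in \cite{Wu23} has $K^{3/2}$ in the exponent, and follows because $K^2\geq K^{3/2}-1$. The Gaussian tail is known from Wu's later work \cite{Wu24}.

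\begin{theorem}[Tightness and limit points]\label{thm:tight}
\hfill
\begin{enumerate}[label=(\roman*)]
\item The family $\{\fH^t\}_{t\geq1}$ is tight in $C(\N\times\R,\R)$.
\item Every weak limit along a sequence $t_N\to\infty$ is non-intersecting and has the $\Hord$-Brownian Gibbs property.
\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence]\label{thm:conv}
As $t\to\infty$, $\fH^t$ converges weakly to $\tilde{\mathcal{A}}$ in $C(\N\times\R,\R)$.
\end{theorem}

What is new here is the proof of Theorems~\ref{thm:fluc} and~\ref{thm:tight}, which occupies the body of \cite{Wu23}. The deduction of Theorem~\ref{thm:conv} is Wu's, and we recall it.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The finite-dimensional distributions of $\fH^t_1$ converge to those of $\tilde{\mathcal{A}}_1$ \cite{Vir,QS}. By \cite[Theorem 1.1]{DM}, two ensembles with the $\Hord$-Brownian Gibbs property have the same law if their top curves have the same finite-dimensional distributions. So Theorem~\ref{thm:tight}(ii) identifies every limit point as $\tilde{\mathcal{A}}$, and Theorem~\ref{thm:tight}(i) gives convergence.
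\end{proof}

Aggarwal and Huang \cite{AH} give another way to identify the limit points. It also starts from Theorem~\ref{thm:tight}, and it does not use \cite{Vir,QS}.

\subsection{Earlier approaches and the idea of the proof}
The proof in \cite{Wu23} compares the top $k$ curves with free Brownian bridges. This requires a lower bound on the normalizing constant that is uniform in $t$, which is obtained by separating the curves in two inductive rounds of resampling. It also requires upper and lower bounds on the height of each curve. These come from another induction, which relies on \cite[Proposition 7.6]{CH16}. Both parts use monotone couplings and the strong Gibbs property.

The shortest route to Theorem~\ref{thm:fluc} that we know of is in \cite{Wu24}. It shows that the O'Connell--Yor line ensemble is a log-concave perturbation of Brownian motion, applies Harg\'e's consequence of Caffarelli's contraction theorem, and passes to the limit. Its constants are uniform in $k$, which ours are not. However, it controls only increments. To reach Theorem~\ref{thm:tight} one must still bound the heights of the curves and show that they separate in the limit.

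We work with the partial sums and the gaps of an ensemble $\cL$,
\begin{equation}\label{eq:SG}
S_k:=\cL_1+\dots+\cL_k,\qquad G_k:=\cL_{k+1}-\cL_k .
\end{equation}
A single curve is pushed from both sides. In $S_k$ the interactions among the top $k$ curves cancel, and only the upward push of $\cL_{k+1}$ remains. We use this in two ways.

First, $S_k$ is a Brownian bridge reweighted by an increasing functional. We show that any such process is \emph{a Brownian bridge plus a concave function}. A concave function that is bounded at three separated points is bounded and Lipschitz around the middle one. This gives the upper bound, the lower bound and the modulus of continuity together.

Second, adding the same function to the top $k$ curves changes only the gap $G_k$, so the Cameron--Martin formula gives an exact identity. This identity shows that consecutive curves come close somewhere in every long interval, which supplies the three points. It also shows that the limiting curves do not touch, since an atom of $\max G_k$ at zero would create an atom at every negative number.

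Several ingredients have precedents. The decomposition is obtained from F\"ollmer's drift \cite{Fol,Leh}. Related couplings write a random field as a Gaussian field plus a more regular term, for instance in \cite{BH}, but we have not seen the concavity statement before. The Cameron--Martin identity is a finite version of the integration by parts used by Dauvergne and Syed \cite{DS} to study curves of large index. The induction on $k$, and the idea that a curve cannot follow a parabola unless the next curve supports it, are due to Corwin and Hammond \cite{CH14,CH16}. For discrete ensembles, tightness is deduced from one-point bounds on the top curve in \cite{DFF,DW}.

\subsection{Outline}
Section~\ref{sec:gibbs} gives the definitions, the two facts about $\fH^t$ that we use, and the Cameron--Martin identity. Section~\ref{sec:main} deduces Theorems~\ref{thm:fluc} and~\ref{thm:tight} from two propositions, which are proved in Section~\ref{sec:props}. Appendix~\ref{sec:app} records two standard facts about Brownian bridges.

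\subsection{Notation}
A \emph{standard bridge} is a Brownian bridge with diffusion parameter one that vanishes at both endpoints. We write $\osc_I f=\sup_{u,v\in I}|f(u)-f(v)|$ and set $S_0=0$. The letter $D$ denotes a constant, at least $1$, which depends only on $k$ and may increase from line to line.

\section{The KPZ line ensemble and its Gibbs property}\label{sec:gibbs}

\subsection{Gibbsian line ensembles}
A line ensemble $\cL=\{\cL_i\}_{i\in\N}$ is a random element of $C(\N\times\R,\R)$, with the topology of locally uniform convergence. It is non-intersecting if almost surely $G_i(x)<0$ for all $i$ and $x$.

Fix $k_1\leq k_2$ in $\N$ and $a<b$. Let $\Fext$ be generated by the values of $\cL$ outside $\{k_1,\dots,k_2\}\times(a,b)$. Let $\ell_i$ be the affine function that agrees with $\cL_i$ at $a$ and $b$. Take independent standard bridges $B_{k_1},\dots,B_{k_2}$ on $[a,b]$, independent of $\cL$. We write $\hL$ for the ensemble obtained from $\cL$ by replacing $\cL_i$ on $[a,b]$ with $\ell_i+B_i$, for $k_1\leq i\leq k_2$. Its gaps are denoted by $\hat G_i$. For a measurable $\Ham:\R\to[0,\infty]$, put
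\[
W_{\Ham}(\cL):=\exp\Big(-\sum_{i=\max(k_1-1,1)}^{k_2}\int_a^b\Ham(G_i(x))\,dx\Big),\qquad Z:=\E\big[W_{\Ham}(\hL)\,\big|\,\Fext\big].
\]

\begin{definition}
$\cL$ has the $\Ham$-Brownian Gibbs property if, for all $k_1\leq k_2$ and $a<b$, we have $Z>0$ almost surely and
\begin{equation}\label{eq:gibbs}
\E[F(\cL)\,|\,\Fext]=Z^{-1}\,\E\big[F(\hL)W_{\Ham}(\hL)\,\big|\,\Fext\big]\quad\text{for all measurable }F\geq0 .
\end{equation}
\end{definition}

When $Z>0$ almost surely, \eqref{eq:gibbs} is equivalent to
\begin{equation}\label{eq:linear}
\E\big[F(\cL)W_{\Ham}(\hL)\big]=\E\big[F(\hL)W_{\Ham}(\hL)\big]\quad\text{for all bounded continuous }F.
\end{equation}
Indeed, the left side of \eqref{eq:linear} equals $\E[F(\cL)Z]$, so \eqref{eq:gibbs} implies \eqref{eq:linear}. Conversely, \eqref{eq:linear} is an equality of finite measures, so it extends to measurable $F\geq0$. Since $\cL$ and $\hL$ have the same exterior values, multiplying $F$ by an arbitrary non-negative function of those values gives \eqref{eq:gibbs}.

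\subsection{Input from the KPZ equation}
Fix a non-increasing function $\psi$ on $[0,\infty)$ such that $\psi(r)\geq e^{-r}$ and $\psi(r)\to0$ as $r\to\infty$.

\begin{definition}
A line ensemble $\cL$ is \emph{admissible} if it has the $\Ham_t$-Brownian Gibbs property for some $t\geq1$, and
\begin{equation}\label{eq:top}
\bP\big(|\cL_1(x)+x^2/2|>r\big)\leq\psi(r)\qquad\text{for all }x\in\R,\ r\geq0 .
\end{equation}
\end{definition}

If $\cL$ is admissible and $y\in\R$, then so is the \emph{recentered} ensemble
\begin{equation}\label{eq:recenter}
(i,x)\mapsto\cL_i(x+y)+xy+y^2/2 .
\end{equation}
Indeed, \eqref{eq:top} is preserved, and neither a translation nor the addition of one affine function to all curves affects the Gibbs property.

The proofs of Theorems~\ref{thm:fluc} and~\ref{thm:tight} use only the following two known facts about $\fH^t$.
\begin{enumerate}[label=(\alph*)]
\item $\fH^t$ has the $\Ham_t$-Brownian Gibbs property. This is the $e^x$-Brownian Gibbs property of $\mathcal{H}^t$ \cite[Theorem 2.15]{CH16} after Brownian scaling.
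\item The law of $\fH^t_1(x)+x^2/2$ does not depend on $x$ \cite{ACQ}, and there is a universal $C\geq1$ such that $\bP(|\fH^t_1(0)|>r)\leq Ce^{-r/C}$ for all $t\geq1$ and $r\geq0$. This bound is a weak form of \cite[Theorem 1.1]{CG1} and \cite[Theorem 1.11]{CG2}.
\end{enumerate}
Thus every $\fH^t$ with $t\geq1$ is admissible, with $\psi(r)=Ce^{-r/C}$.

\begin{remark}
For Theorem~\ref{thm:conv} the tail bounds of \cite{CG1,CG2} are not needed. Along a sequence $t_N\to\infty$ one may take $\psi(r)=e^{-r}+\sup_N\bP(|\fH^{t_N}_1(0)|>r)$, which tends to zero by the one-point convergence in \cite{ACQ}.
\end{remark}

Our error probabilities will have the form $D\psi(\tau^2/D)$. Since $\psi(r)\geq e^{-r}$, this expression absorbs terms of the form $De^{-\tau^2/D}$. It also exceeds $1$ on any given bounded range of $\tau$ once $D$ is large.

\subsection{Shifting the top curves}
Fix $k\in\N$ and $t\geq1$, and let $h$ be continuous, piecewise linear and compactly supported. Let $\theta_h\cL$ be the ensemble obtained by adding $h$ to each of $\cL_1,\dots,\cL_k$. Define
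\[
R_h(\cL):=\exp\Big(-\int h'\,dS_k-\frac k2\int(h')^2\,dx\Big),\qquad
Q_h(\cL):=\int\big(\Ham_t(G_k)-\Ham_t(G_k-h)\big)\,dx .
\]
The integral $\int h'\,dS_k$ is a finite linear combination of values of $S_k$, so $R_h$ is positive and continuous. The integrand of $Q_h$ equals $\Ham_t(G_k)(1-e^{-t^{1/3}h})$. Hence
\begin{equation}\label{eq:Q}
Q_h\geq\frac12\int_{\{h\geq1\}}\Ham_t(G_k)\,dx\geq0\qquad\text{whenever }h\geq0 .
\end{equation}

\begin{lemma}\label{lem:shift}
If $\cL$ has the $\Ham_t$-Brownian Gibbs property, then for every measurable $F\geq0$,
\[
\E[F(\cL)]=\E\big[F(\theta_h\cL)\,R_h(\cL)\,e^{Q_h(\cL)}\big].
\]
In particular, $\E[R_he^{Q_h}]=1$.
\end{lemma}

\begin{proof}
Take $k_1=1$, $k_2=k$ and $[a,b]$ containing the support of $h$. Write $W=W_{\Ham_t}$. The Cameron--Martin formula for $B_1,\dots,B_k$ gives
\[
\E\big[F(\hL)W(\hL)\,\big|\,\Fext\big]=\E\big[F(\theta_h\hL)\,W(\theta_h\hL)\,R_h(\hL)\,\big|\,\Fext\big].
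\]
The affine parts $\ell_i$ do not contribute to $R_h$, because $\int h'\,dx=0$. The shift changes only the $k$th gap, so $W(\theta_h\hL)=e^{Q_h(\hL)}W(\hL)$. Divide by $Z$, apply \eqref{eq:gibbs} to both sides, and take expectations.
\end{proof}

\section{Proof of the main results}\label{sec:main}
The following two propositions are proved in Section~\ref{sec:props}.

\begin{proposition}\label{pro:concave}
Let $\cL$ have the $\Ham_t$-Brownian Gibbs property, and fix $k\in\N$ and $a<b$. On an extension of the probability space there are a standard bridge $B$ on $[a,b]$ and a random concave function $V$ such that
\[
S_k=\sqrt k\,B+V\quad\text{on }[a,b].
\]
\end{proposition}

We neither claim nor use any independence between $B$ and $V$.

\begin{proposition}\label{pro:height}
For each $k\in\N$ there is $D=D(k)$ such that, for every admissible $\cL$ and every $\tau\geq1$,
\[
\bP\Big(\sup_{[-\tau,\tau]}|\cL_k|>D\tau^2\Big)\leq D\psi(\tau^2/D).
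\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:fluc} and Theorem~\ref{thm:tight}(i)}

\begin{corollary}\label{cor:lip}
Let $\cL$ be admissible and $\tau\geq1$. Write $S_k=\sqrt kB+V$ on $[-\tau,\tau]$ as in Proposition~\ref{pro:concave}. Outside an event of probability at most $D\psi(\tau^2/D)$, the restriction of $V$ to $[-\tau/2,\tau/2]$ is bounded in absolute value by $D\tau^2$ and is $D\tau$-Lipschitz.
\end{corollary}

\begin{proof}
By Proposition~\ref{pro:height} for $\cL_1,\dots,\cL_k$ and by \eqref{eq:sup}, outside such an event we have $|V|\leq M:=D\tau^2$ on $[-\tau,\tau]$. By concavity, the slope of any chord of $V$ inside $[-\tau/2,\tau/2]$ lies between the slopes of the chords over $[\tau/2,\tau]$ and $[-\tau,-\tau/2]$. Both are at most $4M/\tau$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluc}]
Let $\cL=\fH^t$ and $\tau\geq2$, so that $[0,d]\subset[-\tau/2,\tau/2]$. By Corollary~\ref{cor:lip} and \eqref{eq:osc},
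\[
\osc_{[0,d]}S_k\leq3\sqrt k\,\tau d^{1/2}+D\tau d
\]
outside an event of probability at most $D\psi(\tau^2/D)$. The same holds for $S_{k-1}$. Since $\cL_k=S_k-S_{k-1}$ and $d\leq d^{1/2}$, there is $D_1=D_1(k)$ such that
\[
\bP\big(\osc_{[0,d]}\cL_k\geq D_1\tau d^{1/2}\big)\leq D_1\psi(\tau^2/D_1).
\]
For $K\geq2D_1$, take $\tau=K/D_1$ and recall that $\psi(r)=Ce^{-r/C}$. For smaller $K$ the theorem is trivial once $D$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}(i)]
It suffices to show that, for each $k\in\N$ and $T\geq1$, the laws of $S_k$ on $[-T,T]$ are tight as $\cL$ ranges over the admissible ensembles. Given $\varepsilon>0$, choose $\tau\geq2T$ so that the error probability in Corollary~\ref{cor:lip} is below $\varepsilon$. By Arzel\`a--Ascoli, $V$ lies in a fixed compact subset of $C([-T,T],\R)$ with probability at least $1-\varepsilon$. The same is true of $\sqrt kB$, whose law does not depend on $\cL$. The sum of two compact sets is compact.
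\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}(ii)}
Let $t_N\to\infty$, and suppose that $\cL^N:=\fH^{t_N}$ converges weakly to $\cL$. By Skorokhod's representation theorem we may assume that the convergence is almost sure. We write $G^N_k$ and $G_k$ for the gaps of $\cL^N$ and $\cL$.

\begin{proposition}\label{pro:ordered}
$\cL$ is non-intersecting.
\end{proposition}

\begin{proof}
Fix $k,T\in\N$ and set $m_N=\max_{[-T,T]}G^N_k$ and $m=\max_{[-T,T]}G_k$. We must show that $m<0$ almost surely. Choose $h\geq0$ as in Lemma~\ref{lem:shift} with $h=1$ on $[-T,T]$. That lemma and \eqref{eq:Q} give
\[
\E\Big[R_h(\cL^N)\exp\Big(\frac12\int_{-T}^T\Ham_{t_N}(G^N_k)\,dx\Big)\Big]\leq1 .
\]
On $\{m>0\}$ the random variable inside the expectation tends to infinity. By Fatou's lemma, $\bP(m>0)=0$.

Now let $\varepsilon>0$. The shift $\theta_{\varepsilon h}$ lowers $m_N$ by exactly $\varepsilon$, and $Q_{\varepsilon h}\geq0$. So for bounded continuous $\varphi\geq0$, Lemma~\ref{lem:shift} gives
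\[
\E[\varphi(m_N)]\geq\E\big[\varphi(m_N-\varepsilon)R_{\varepsilon h}(\cL^N)\big].
\]
Let $N\to\infty$, using Fatou's lemma on the right, and then let $\varphi$ decrease to the indicator of $\{-\varepsilon\}$. We obtain
\[
\bP(m=-\varepsilon)\geq\E\big[\mathbf{1}_{\{m=0\}}R_{\varepsilon h}(\cL)\big].
\]
If $\bP(m=0)>0$, then every negative number is an atom of $m$. This is impossible, since a probability measure has at most countably many atoms.
\end{proof}

\begin{proposition}
$\cL$ has the $\Hord$-Brownian Gibbs property.
\end{proposition}

\begin{proof}
Fix $k_1\leq k_2$ and $a<b$. Construct $\hL^N$ and $\hL$ from the same bridges, independent of all the ensembles. Then $\hL^N\to\hL$ almost surely.

Given $\cL$, each gap $\hat G_i$ that appears in the weight is a non-zero multiple of a standard bridge plus a fixed continuous function. This function is negative at $a$ and $b$ by Proposition~\ref{pro:ordered}. By Lemma~\ref{lem:touch}, almost surely none of the numbers $\max_{[a,b]}\hat G_i$ is zero. If all of them are negative, then $W_{\Ham_{t_N}}(\hL^N)\to1$. If one is positive, then $W_{\Ham_{t_N}}(\hL^N)\to0$. Thus
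\[
W_{\Ham_{t_N}}(\hL^N)\to W_{\Hord}(\hL)\quad\text{almost surely},
\]
and \eqref{eq:linear} passes to the limit by bounded convergence.

It remains to check that $Z>0$. Given $\cL$, the set of values of $(B_i)$ for which $\hL$ is strictly ordered on $[a,b]$ is open. It contains $(\cL_i-\ell_i)$ by Proposition~\ref{pro:ordered}. Brownian bridges have full support, so this set has positive probability.
\end{proof}

\section{Proof of Propositions~\ref{pro:concave} and~\ref{pro:height}}\label{sec:props}

\subsection{A bridge plus a concave function}
Let $C_0$ be the space of continuous functions on $[a,b]$ that vanish at $a$ and $b$, and let $\gamma$ be the law of a standard bridge. We call a functional $\rho$ on $C_0$ \emph{increasing} if $f\leq g$ implies $\rho(f)\leq\rho(g)$.

\begin{lemma}\label{lem:coupling}
Suppose that the law of $Y$ has an increasing density $\rho:C_0\to(0,\infty]$ with respect to $\gamma$. Then $Y$ can be coupled with a standard bridge $B$ so that $Y-B$ is almost surely concave.
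\end{lemma}

\begin{proof}
Let $a=x_0<x_1<\dots<x_{n+1}=b$ be equally spaced, and let $\pi_nf$ be the linear interpolation of $f\in C_0$ at these points. We identify $\pi_nf$ with $(f(x_1),\dots,f(x_n))\in\R^n$.

\emph{Step 1. If $\rho$ is bounded, then the laws of $\pi_nY$ and $\pi_nB$ have a coupling with concave difference.}
The vector $\pi_nB$ is Gaussian with an invertible covariance matrix $\Sigma$. The $j$th column of $\Sigma$ is the tent function
\[
x\mapsto\E[B(x)B(x_j)]=\frac{(\min(x,x_j)-a)(b-\max(x,x_j))}{b-a},
\]
which is concave. Hence $\Sigma v$ is concave for every $v\in[0,\infty)^n$.

Since $\pi_nB$ and $B-\pi_nB$ are independent, the law of $\pi_nY$ has density $w(y)=\E[\rho(y+B-\pi_nB)]$ with respect to that of $\pi_nB$. The function $w$ is positive, bounded and non-decreasing in each coordinate.

Let $(X_s)_{0\leq s\leq1}$ be a Brownian motion in $\R^n$, started at $0$, with covariance $s\Sigma$ at time $s$. Put $u(s,y)=\E[w(y+X_1-X_s)]$. For $s<1$ this function is smooth and positive, and its gradient in $y$ lies in $[0,\infty)^n$. Under the measure $d\mathbb{Q}=w(X_1)\,d\bP$, the vector $X_1$ has the law of $\pi_nY$. The density process of $\mathbb{Q}$ is the martingale $u(s,X_s)$, whose differential is $\nabla u(s,X_s)\cdot dX_s$. By Girsanov's theorem,
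\[
\tilde X_s:=X_s-\Sigma\int_0^s\nabla\log u(r,X_r)\,dr,\qquad 0\leq s<1,
\]
is a $\mathbb{Q}$-Brownian motion with covariance $s\Sigma$. The integral lies in $[0,\infty)^n$, so $X_s-\tilde X_s$ is concave. Let $s\uparrow1$. The limit $\tilde X_1$ has the law of $\pi_nB$ under $\mathbb{Q}$, and $X_1-\tilde X_1$ is concave.

\emph{Step 2. The general case.}
Let $Y_n$ have density proportional to $\min(\rho,n)$, and couple $\pi_nY_n$ with $\pi_nB$ by Step 1. The law of $Y_n$ converges to that of $Y$ in total variation, and $\pi_nf\to f$ for every $f\in C_0$. So the two marginals converge weakly to the laws of $Y$ and $B$, and the couplings are therefore tight. Any limit point is a coupling as required, because the concave functions form a closed subset of $C_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:concave}]
Use the Gibbs property with $k_1=1$ and $k_2=k$. Put
\[
\bar B=k^{-1/2}\sum_{i=1}^kB_i,\qquad B_i^\perp=B_i-k^{-1/2}\bar B .
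\]
Then $\bar B$ is a standard bridge. It is uncorrelated with the $B^\perp_i$, and hence independent of the collection $\zeta$ consisting of $B_1^\perp,\dots,B_k^\perp$ and the exterior values of $\cL$. On $[a,b]$ the gaps $\hat G_1,\dots,\hat G_{k-1}$ are functions of $\zeta$, while
\[
\hat G_k=\cL_{k+1}-\ell_k-B_k^\perp-k^{-1/2}\bar B .
\]
Since $\Ham_t$ is increasing, we can write $Z^{-1}W_{\Ham_t}(\hL)=\Phi(\zeta,\bar B)$, where $\Phi(\zeta,\cdot)$ is positive and increasing. By \eqref{eq:gibbs}, the process $Y:=k^{-1/2}\sum_{i\leq k}(\cL_i-\ell_i)$ has the positive increasing density $\rho(f)=\E[\Phi(\zeta,f)]$ with respect to $\gamma$.

Sample $B$ from its conditional law given $Y$ in the coupling of Lemma~\ref{lem:coupling}. Then
\[
V=S_k-\sqrt kB=\sum_{i\leq k}\ell_i+\sqrt k\,(Y-B)
\]
is concave.
\end{proof}

\subsection{Heights of the curves}
We prove Proposition~\ref{pro:height} by induction on $k$. The next lemma carries information from one curve to the curve below it.

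\begin{lemma}\label{lem:close}
Suppose that Proposition~\ref{pro:height} holds for the indices $1,\dots,k$. Then for every admissible $\cL$, every $y\in\R$ and every $\tau\geq1$,
\[
\bP\big(|G_k(x)|>\tau^2\text{ for all }x\in[y-\tau,y+\tau]\big)\leq D\psi(\tau^2/D).
\]
\end{lemma}

\begin{proof}
By recentering as in \eqref{eq:recenter} we may take $y=0$. The hypothesis, applied to the recentered ensembles, also gives
\[
\bP\big(|\cL_i(x)+x^2/2|>r\big)\leq D\psi(r/D)\qquad\text{for }i\leq k,\ x\in\R,\ r\geq0 .
\]
Use this at $x=0,\pm\tau$ with $r=\tau^2/8$. Setting $\Delta:=2S_k(0)-S_k(\tau)-S_k(-\tau)$, we find that
\[
\mathsf{E}:=\big\{|\Delta-k\tau^2|\leq k\tau^2/2\big\}\quad\text{satisfies}\quad\bP(\mathsf{E}^c)\leq D\psi(\tau^2/D).
\]
By continuity, the event in the lemma is the union of
\[
\mathsf{Low}:=\{G_k<-\tau^2\text{ on }[-\tau,\tau]\}\quad\text{and}\quad\mathsf{High}:=\{G_k>\tau^2\text{ on }[-\tau,\tau]\}.
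\]
For the tent $h(x)=\lambda\max(\tau-|x|,0)$ with $\lambda\in\R$, Lemma~\ref{lem:shift} reads
\begin{equation}\label{eq:tent}
\E\big[\exp\big(-\lambda\Delta-k\lambda^2\tau+Q_h\big)\big]=1 .
\end{equation}

Take $\lambda=-\tau/4$. On $\mathsf{Low}$ we have $G_k-h<0$ on $[-\tau,\tau]$, so $Q_h\geq-2\tau$. On $\mathsf{E}$ we have $-\lambda\Delta-k\lambda^2\tau\geq k\tau^3/8-k\tau^3/16$. Hence \eqref{eq:tent} gives
\[
\bP(\mathsf{E}\cap\mathsf{Low})\leq\exp\big(2\tau-k\tau^3/16\big).
\]

Take $\lambda=2/\tau$, so that $h\geq1$ on $[-\tau/2,\tau/2]$. On $\mathsf{High}$, \eqref{eq:Q} gives $Q_h\geq\tau e^{\tau^2}/2$. On $\mathsf{E}$ we have $-\lambda\Delta-k\lambda^2\tau\geq-3k\tau-4k/\tau\geq-7k\tau$. Hence
\[
\bP(\mathsf{E}\cap\mathsf{High})\leq\exp\big(7k\tau-\tau e^{\tau^2}/2\big).
\]
Both bounds are at most $De^{-\tau^2}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:height}]
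Let $k\geq1$ and assume the proposition for all smaller indices. Each assertion below holds outside an event of probability at most $D\psi(\tau^2/D)$.

We first find random points
\[
y_-\in[-5\tau,-3\tau],\qquad y_0\in[-\tau,\tau],\qquad y_+\in[3\tau,5\tau]
\]
at which $|S_k|\leq D\tau^2$. For $k=1$, take $-4\tau$, $0$, $4\tau$ and use \eqref{eq:top}. For $k\geq2$, write $S_k=S_{k-1}+\cL_{k-1}+G_{k-1}$. By the induction hypothesis, the first two terms are at most $D\tau^2$ in absolute value throughout $[-5\tau,5\tau]$. By Lemma~\ref{lem:close}, each of the three intervals contains a point where $|G_{k-1}|\leq\tau^2$.

Now write $S_k=\sqrt kB+V$ on $[-5\tau,5\tau]$ as in Proposition~\ref{pro:concave}. By \eqref{eq:sup} we have $\sup|B|\leq\tau^2$, so $|V|\leq M:=D\tau^2$ at the three points. Concavity gives $V\geq-M$ on $[y_-,y_+]$, which contains $[-\tau,\tau]$. For $x\in[y_0,\tau]$ it gives
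\[
V(x)\leq V(y_0)+\frac{x-y_0}{y_0-y_-}\big(V(y_0)-V(y_-)\big)\leq3M,
\]
since $x-y_0\leq2\tau\leq y_0-y_-$. For $x\in[-\tau,y_0]$ we use $y_+$ in the same way. Thus $|S_k|\leq3M+\sqrt k\,\tau^2$ on $[-\tau,\tau]$. Since $\cL_k=S_k-S_{k-1}$, the induction is complete.
\end{proof}

\appendix
\section{Two facts about Brownian bridges}\label{sec:app}

\begin{lemma}
Let $B$ be a standard bridge on $[a,b]$, let $I\subset[a,b]$ be an interval of length $d>0$, and let $r\geq0$. Then
\begin{align}
\bP\big(\sup|B|>r\big)&\leq2e^{-2r^2/(b-a)},\label{eq:sup}\\
\bP\big(\osc_IB>3rd^{1/2}\big)&\leq4e^{-r^2/2}.\label{eq:osc}
\end{align}
\end{lemma}

\begin{proof}
The first bound is the reflection principle. On $I$, the process $B$ is its chord plus a standard bridge $B'$. The increment $\eta$ of the chord is a centered Gaussian of variance at most $d$. Since $\osc_IB\leq2\sup|B'|+|\eta|$, the second bound follows from the first.
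\end{proof}

The next lemma says that a bridge does not touch a curve without crossing it; compare \cite[Section 2]{CH14}.

\begin{lemma}\label{lem:touch}
Let $B$ be a standard bridge on $[a,b]$, and let $f$ be continuous with $f(a),f(b)<0$. Then $\bP(\max_{[a,b]}(f+B)=0)=0$.
\end{lemma}

\begin{proof}
Write $B=\eta\Lambda+B'$, where $\eta=B(\frac{a+b}2)$, $\Lambda$ is the symmetric tent of height one on $[a,b]$, and $B'$ is independent of $\eta$. Condition on $B'$. If $\max(f+B'+z\Lambda)=0$ for some $z$, then the maximum is attained in $(a,b)$, where $\Lambda>0$. So the maximum is positive for every larger $z$. Hence at most one value of $\eta$ makes the maximum vanish, and $\eta$ has no atoms.
\end{proof}

\end{document}
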